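\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Lim}[1]{#1^{\bullet}}

\title{Cardy's formula from Bessel's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Smirnov's theorem that crossing
probabilities of critical percolation on the hexagonal lattice converge to
Cardy's formula, for domains converging in the Carath\'eodory sense.
It uses no Russo--Seymour--Welsh estimate, no correlation inequality and no
subsequential limits of the observable. Bessel's inequality bounds the
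Dirichlet energy of the observable, and Green's formula does the rest.
\end{abstract}

\maketitle

\section{Introduction}

Color each cell of a fine honeycomb blue or yellow by tossing a fair coin, and
ask whether blue cells join two opposite sides of a given quadrilateral. This is
the basic question about the critical point of percolation, a model going back
to Broadbent and Hammersley \cite{BH}.

Simulations by Langlands, Pouliot and Saint-Aubin \cite{LPS} indicated that the
probability of such a crossing has a conformally invariant limit. Cardy
\cite{Cardy} predicted its value, and Carleson noticed that the prediction is
linear when the domain is an equilateral triangle.

Smirnov \cite{Smirnov} proved the formula, and Beffara \cite{Beffara}
streamlined the argument. Khristoforov and Smirnov \cite{KS} then recast it in
terms of loops, which makes the discrete Cauchy--Riemann equation exact. Theirs
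is the simplest earlier proof that we know.

These proofs share a second half. The Russo--Seymour--Welsh theory
\cite{Russo,SW} is used to show that the observable is H\"older continuous.
A subsequential limit is extracted, shown to be holomorphic, and identified from
its boundary values. Rough domains need further estimates near the boundary.
The quantitative versions \cite{BCL,MNW} also rely on Russo--Seymour--Welsh.

In this article we keep the observable of \cite{KS} and replace the second half.
Our only a priori estimate is that \emph{the Dirichlet energy of the observable
is bounded by an absolute constant}, and it is proved by counting. The energy is
conformally invariant, so the roughness of the boundary plays no role. A single
application of Green's formula, identity \eqref{eq:green} below, then compares
the crossing probabilities directly with the conformal map.

Both combinatorial ingredients are borrowed, and both are proved here in full.
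The observable and Lemmas \ref{lem:loops} and \ref{lem:holo} are from \cite{KS}.
The vectors $Z_t$ of Section \ref{sec:energy}, their orthogonality, and the idea
of closing up the domain by an exterior vertex come from OpenAI's preprint on
Voronoi percolation \cite[Sections 1.3 and 2]{OpenAI}. There the resulting
Bessel bounds are used together with box-crossing and arm estimates. Our
contribution is to show that on the hexagonal lattice they can replace such
estimates altogether, through the energy bound and \eqref{eq:green}.

\subsection{Percolation model}
Consider the hexagonal lattice with edges of length $\delta$. A \emph{hexagonal
domain} of mesh $\delta$ is a bounded simply connected domain $\Omega$ that is
the interior of a union of closed faces. Its boundary is a simple polygon. The
vertices, mid-edges and half-edges of $\Omega$ are those of its faces, including
the ones on $\partial\Omega$. Vertices and mid-edges not on $\partial\Omega$ are
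called \emph{inner}. For $x,y\in\partial\Omega$, let $\partial_{xy}$ be the
counterclockwise boundary arc from $x$ to $y$.

Let $\PP_\Omega$ be the uniform measure on blue--yellow colorings of the faces
of $\Omega$. We write $X\leftrightarrow Y$ if some chain of adjacent blue faces
touches both $X$ and $Y$.

Put $\tau=e^{2\pi i/3}$, and let $\T$ be the open triangle with vertices
$\tau,\tau^2,1$. The \emph{uniformizing map} of a simply connected domain with
prime ends $A,B,C$ in counterclockwise order is the conformal map onto $\T$ that
sends them to $\tau,\tau^2,1$.

\begin{theorem}[Smirnov \cite{Smirnov}]\label{thm:main}
Suppose that $(\Omega^\delta,A^\delta,B^\delta,C^\delta,D^\delta)$ converges to
$(\Lim\Omega,\Lim A,\Lim B,\Lim C,\Lim D)$ as in Definition \ref{def:conv}, and
let $\varphi$ be the uniformizing map of $(\Lim\Omega,\Lim A,\Lim B,\Lim C)$.
Then
\[
 \lim_{\delta\searrow0}\PP_{\Omega^\delta}
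 [\partial_{A^\delta B^\delta}\leftrightarrow\partial_{C^\delta D^\delta}]
 =\frac{\varphi(\Lim C)-\varphi(\Lim D)}{\varphi(\Lim C)-\varphi(\Lim A)}.
\]
\end{theorem}

\subsection{Loop representation}
Given a set of edges in a finite graph, call a vertex \emph{odd} if it meets an
odd number of them. The set is \emph{even} if it has no odd vertices. Taking the
symmetric difference $\oplus$ with a union of paths gives the following.
\begin{itemize}
\item[$(*)$] If each component of the graph contains an even number of vertices
of $U$, then the edge sets whose odd vertices are exactly $U$ are as numerous as
the even sets. Otherwise there are none.
\end{itemize}

We apply this to the graph formed by the half-edges of $\Omega$, whose edge sets
we call \emph{configurations}. By Euler's formula there are
$N=2^{\#\{\text{faces of }\Omega\}}$ even configurations.

Fix three distinct \emph{marked} mid-edges $u_1,u_2,u_3$ in counterclockwise
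order on $\partial\Omega$, with indices taken modulo $3$. If $x$ is a vertex or
an unmarked mid-edge, let $W(x)$ be the set of configurations whose odd points
are exactly $u_1,u_2,u_3,x$. It has $N$ elements. If $z$ is an unmarked
mid-edge, every $\xi\in W(z)$ is a disjoint union of loops and two paths. We
write $z\rightsquigarrow u_j$ when one of the paths joins $z$ to $u_j$.

\begin{lemma}\label{lem:loops}
Let $z$ be an unmarked mid-edge on $\partial_{u_ju_{j+1}}$. The proportion of
$\xi\in W(z)$ in which $z\rightsquigarrow u_{j+1}$ equals
$\PP_\Omega[\partial_{u_jz}\leftrightarrow\partial_{u_{j+1}u_{j+2}}]$.
In all the others $z\rightsquigarrow u_j$.
\end{lemma}

\begin{proof}
The two paths are disjoint, so $z\rightsquigarrow u_{j+2}$ is impossible. Paint
the outside of $\Omega$ blue along $\partial_{u_jz}$ and
$\partial_{u_{j+1}u_{j+2}}$, and yellow along the two remaining arcs. To a
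coloring of $\Omega$ assign the half-edges that separate different colors. This
map into $W(z)$ is injective, hence bijective by counting. If
$z\rightsquigarrow u_{j+1}$, the blue side of that path contains a crossing
between the two blue arcs. If $z\rightsquigarrow u_j$, the yellow side of that
path contains a crossing between the two yellow arcs, which rules out a blue one.
\end{proof}

\section{Discrete holomorphicity}

\begin{definition}
The \emph{observable} is the function on mid-edges given by $F(u_j)=\tau^j$ and,
for unmarked $z$, by
\[
 F(z)=\frac1N\sum_{j=1}^3\tau^j\,\#\{\xi\in W(z): z\rightsquigarrow u_j\}.
\]
\end{definition}

Clearly $|F|\le1$. For an unmarked $z$ on $\partial_{u_ju_{j+1}}$, Lemma
\ref{lem:loops} reads
\begin{equation}\label{eq:bv}
 F(z)=\tau^j+(\tau^{j+1}-\tau^j)\,
 \PP_\Omega[\partial_{u_jz}\leftrightarrow\partial_{u_{j+1}u_{j+2}}].
\end{equation}
The probability increases with the arc $\partial_{u_jz}$. So as $z$ moves from
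$u_j$ to $u_{j+1}$, the value $F(z)$ moves monotonically along the side
$[\tau^j,\tau^{j+1}]$ of $\T$.

Number the two or three edges of $\Omega$ at each vertex $v$ counterclockwise.
Call $\eta\in W(v)$ a \emph{tripod} if it contains three paths from $v$ to the
three marked points, disjoint except at $v$. By planarity these paths respect
the cyclic order: there is $s(\eta)\in\mathbb Z/3\mathbb Z$ such that, for each
$k$, the path starting along the $k$-th edge ends at $u_{k+s(\eta)}$. Set
\[
 b(v)=\frac1N\sum_{\text{tripods }\eta\in W(v)}\tau^{s(\eta)}.
\]
In particular $b(v)=0$ if $v$ has degree two.

\begin{lemma}[Discrete holomorphicity]\label{lem:holo}
Let $v$ be a vertex whose adjacent mid-edges $z_k$ are all unmarked. Then there
is a number $a(v)$ such that
\begin{equation}\label{eq:holo}
 F(z_k)=a(v)+\tau^k\,b(v)\qquad\text{for all }k.
\end{equation}
\end{lemma}

\begin{proof}
The map $\eta\mapsto\eta\oplus[vz_k]$ is a bijection from $W(v)$ to $W(z_k)$.
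In $\eta$ the marked points have degree $1$, and all other points except $v$
have degree $0$ or $2$. So either $\eta$ is a tripod, or two marked points
$u_{j-1},u_{j+1}$ are joined in $\eta$ by a path avoiding $v$. In the first case
removing $[vz_k]$ gives $z_k\rightsquigarrow u_{k+s(\eta)}$. In the second case
the path is unaffected by the map, so $z_k\rightsquigarrow u_j$ for every $k$.
Summing over $\eta$ gives \eqref{eq:holo}.
\end{proof}

\section{Theorem \ref{thm:main} for the general case}

\begin{definition}\label{def:conv}
Let $\Lim\Omega$ be a bounded simply connected domain with prime ends
$\Lim A,\Lim B,\Lim C,\Lim D$ in counterclockwise order. Let $\Omega^\delta$ be
hexagonal domains of mesh $\delta\searrow0$ with boundary mid-edges
$A^\delta,B^\delta,C^\delta,D^\delta$ in counterclockwise order. We say that
they \emph{converge} if Assumption \ref{ass:car} below or Assumption
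\ref{ass:jordan} of Section \ref{sec:jordan} holds.
\end{definition}

Let $\varphi_\delta$ be the uniformizing map of
$(\Omega^\delta,A^\delta,B^\delta,C^\delta)$. It extends to a homeomorphism of
the closures.

\begin{assumption}[Carath\'eodory convergence]\label{ass:car}
Every compact subset of $\Lim\Omega$ lies in $\Omega^\delta$ for small $\delta$;
the maps $\varphi_\delta^{-1}$ converge to $\varphi^{-1}$ uniformly on compact
subsets of $\T$; and $\varphi_\delta(D^\delta)\to\varphi(\Lim D)$.
\end{assumption}

We first extend $F$ to the whole domain, using the bound
$\sum_v|b(v)|^2\le2$ of Lemma \ref{lem:energy}. For a vertex $v$, let $\Delta_v$
be the triangle spanned by the centers of the three lattice faces at $v$. These
triangles tile the plane. We write $\dbar=\frac12(\partial_x+i\partial_y)$, and
$\lesssim$ denotes inequality up to an absolute constant.

\begin{lemma}\label{lem:ext}
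There is a continuous piecewise linear $f\colon\overline\Omega\to\mathbb C$ such
that
\begin{enumerate}
\item[(a)] $f=F$ at boundary mid-edges, and $f$ maps each arc
$\partial_{u_ju_{j+1}}$ monotonically onto $[\tau^j,\tau^{j+1}]$;
\item[(b)] $\int_{\Delta_v}\dbar f=0$ for every inner vertex $v$;
\item[(c)] $|f|\le3$ and $\int_\Omega|\nabla f|^2\lesssim1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut each face into twelve triangles, each spanned by the center, a vertex and a
mid-edge, and let $f$ be affine on each. At a face center or a vertex, let $f$
take the value of $F$ at one of the nearest mid-edges of $\Omega$, choosing a
boundary mid-edge for a boundary vertex. At boundary mid-edges put $f=F$. Then
(a) follows from \eqref{eq:bv}.

At an inner mid-edge $z$, lying between face centers $w$ and $w'$, put
\[
 f(z)=2F(z)-\tfrac12\bigl(f(w)+f(w')\bigr),
\]
so that the mean of $f$ over $[w,w']$ is $F(z)$. (Matching means along edges is
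a device from finite elements \cite{CR}.) If $v$ is inner, the side of
$\Delta_v$ through $z_k$, oriented counterclockwise, is a vector $c\tau^k$ with
$c$ independent of $k$. By Green's formula and \eqref{eq:holo},
\[
 2i\int_{\Delta_v}\dbar f=\oint_{\partial\Delta_v}f\,dz
 =c\sum_{k=1}^3\tau^kF(z_k)=0 .
\]

Clearly $|f|\le3$. Let $d(v)$ be the largest distance between values of $F$ at
mid-edges adjacent to $v$. By \eqref{eq:holo}, $d(v)\le\sqrt3\,|b(v)|$, except
at the at most six vertices adjacent to marked points, where $d(v)\le2$. So
$\sum_v d(v)^2\lesssim1$ by Lemma \ref{lem:energy}. On a given face, the
oscillation of $f$ is $\lesssim\sum d(v)$, with the sum over the vertices of
this face and of its neighbors in $\Omega$. Hence the integral of $|\nabla f|^2$
over the face is $\lesssim\sum d(v)^2$, over the same vertices. Summing over the
faces gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} under Assumption \ref{ass:car}]
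Let $f_\delta$ be the function of Lemma \ref{lem:ext} for $\Omega^\delta$ with
marked points $A^\delta,B^\delta,C^\delta$, and put
\[
 g_\delta(w)=f_\delta(\varphi_\delta^{-1}(w))-w\quad\text{on }\overline\T,
 \qquad
 h_\delta=(f_\delta-\varphi_\delta)\,\varphi_\delta'\quad\text{on }\Omega^\delta.
\]
We will show that $g_\delta\to0$ uniformly on $\partial\T$.

The side $[\tau^j,\tau^{j+1}]$ has unit direction $e_j=\tau^je^{5\pi i/6}$, and
$e_j^3=i$ for all three sides. On this side $dw=e_j|dw|$, and by (a) the value
$g_\delta(w)$ is a real multiple of $e_j$. Thus
$g_\delta^2\,dw=i\,|g_\delta|^2|dw|$ along all of $\partial\T$, and Green's
formula gives
\begin{equation}\label{eq:green}
 \int_{\partial\T}|g_\delta|^2\,|dw|
 =\frac1i\oint_{\partial\T}g_\delta^2\,dw
 =4\int_{\Omega^\delta}h_\delta\,\dbar f_\delta .
\end{equation}
To justify the last equality, apply Green's formula to the Lipschitz function
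$(f_\delta-\varphi_\delta)^2\varphi_\delta'$ on $\varphi_\delta^{-1}(r\T)$ and
let $r\nearrow1$. Both sides converge, since $g_\delta$ is continuous on
$\overline\T$ and $h_\delta,\dbar f_\delta\in L^2(\Omega^\delta)$.

Next we show that the right side of \eqref{eq:green} tends to $0$. Fix
$\varepsilon\in(0,1)$. By Assumption \ref{ass:car} there is a compact
$K\subset\Lim\Omega$ such that, for small $\delta$, the set
$\varphi_\delta^{-1}((1-\varepsilon)\T)$ lies in $K$ and a fixed neighborhood of
$K$ lies in $\Omega^\delta$. Let $U$ be the union of the triangles $\Delta_v$
that meet $K$. For small $\delta$ all these $v$ are inner.

The integral of $|\varphi_\delta'|^2$ over $\Omega^\delta\setminus U$ is the
area of a subset of $\T\setminus(1-\varepsilon)\T$, so it is
$\lesssim\varepsilon$. By (c) and Cauchy--Schwarz,
\[
 \Bigl|\int_{\Omega^\delta\setminus U}h_\delta\,\dbar f_\delta\Bigr|
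 \lesssim\sqrt\varepsilon .
\]
On $U$, Cauchy's estimates bound $\varphi_\delta'$ and $\varphi_\delta''$
uniformly in $\delta$. With (c), this gives
$\|\nabla h_\delta\|_{L^2(U)}\le M$ for some $M$ independent of $\delta$. By (b)
we may subtract from $h_\delta$ its mean $m_v$ on each $\Delta_v$. The
Poincar\'e inequality
$\|h_\delta-m_v\|_{L^2(\Delta_v)}\lesssim\delta\|\nabla h_\delta\|_{L^2(\Delta_v)}$
then yields
\[
 \Bigl|\int_Uh_\delta\,\dbar f_\delta\Bigr|
 =\Bigl|\sum_{\Delta_v\subset U}\int_{\Delta_v}(h_\delta-m_v)\,\dbar f_\delta\Bigr|
 \lesssim\delta\,\|\nabla h_\delta\|_{L^2(U)}\|\nabla f_\delta\|_{L^2(U)}
 \lesssim M\delta .
\]
Letting $\delta\to0$ and then $\varepsilon\to0$, we see that \eqref{eq:green}
tends to $0$.

Finally, take $w_0\in\partial\T$ and let $w_1=w_0+g_\delta(w_0)$ be its image
under $f_\delta\circ\varphi_\delta^{-1}$. This map sends each side monotonically
onto itself and fixes the corners. So every $w$ between $w_0$ and $w_1$ is sent
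to $w_1$ or beyond, and $|g_\delta(w)|\ge|w_1-w|$. Integrating over
$[w_0,w_1]$ gives
\[
 \tfrac13|g_\delta(w_0)|^3\le\int_{\partial\T}|g_\delta|^2\,|dw| .
\]
Hence $g_\delta\to0$ uniformly on $\partial\T$. Taking
$w_0=\varphi_\delta(D^\delta)$, we get $f_\delta(D^\delta)\to\varphi(\Lim D)$.
By \eqref{eq:bv} with $j=3$,
\[
 \PP_{\Omega^\delta}
 [\partial_{A^\delta B^\delta}\leftrightarrow\partial_{C^\delta D^\delta}]
 =\frac{1-f_\delta(D^\delta)}{1-\tau}
 \longrightarrow
 \frac{\varphi(\Lim C)-\varphi(\Lim D)}{\varphi(\Lim C)-\varphi(\Lim A)}.
 \qedhere
\]
\end{proof}

\section{A priori estimate}\label{sec:energy}

It remains to bound the energy. We do so by recognizing the numbers $b(v)$ as
the coefficients of a single vector in an orthogonal system.

\begin{lemma}[Energy bound]\label{lem:energy}
In every hexagonal domain with three marked points,
\[
 \sum_v|b(v)|^2\le2 .
\]
\end{lemma}

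\begin{proof}
Take the vertices and edges of $\Omega$, regard $u_1,u_2,u_3$ as additional
vertices, and join them outside $\Omega$ to a new vertex $\infty$. This gives a
graph $G$ on the sphere with all degrees at most three. Attaching $\infty$
creates two more faces, so $G$ has $4N$ even edge sets. Each is a union of
disjoint loops. Let $V$ be the set of vertices of $\Omega$ of degree three. The
edges at $v\in V$ are already numbered, and at $\infty$ we give the number $j$
to the edge leading to $u_j$.

For a simple loop $L$ in $G$, let $G-L$ be obtained by deleting the edges of $L$
and keeping all vertices. Let $n(L)$ be the number of even sets containing $L$,
which is also the number of even sets of $G-L$. Consider functions of pairs
$(L,Q)$, where $Q$ is a component of $G-L$, with the scalar product
\[
 \langle X,Y\rangle=\frac1{4N}\sum_{(L,Q)}n(L)\,X(L,Q)\,\overline{Y(L,Q)} .
\]
If $L$ passes through $t\in V\cup\{\infty\}$, let $j(t,L)$ be the number of the
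edge at $t$ that $L$ does not use. Define
\[
 Z_t(L,Q)=
 \begin{cases}
  \tau^{j(t,L)}&\text{if $t$ belongs to both $L$ and $Q$},\\
  0&\text{otherwise}.
 \end{cases}
\]
An even set has at most one loop through $t$, so $\|Z_t\|\le1$.

Let $t\ne t'$, and let $\eta$ range over the edge sets of $G$ whose odd vertices
are exactly $t$ and $t'$. By $(*)$ applied to $G-L$, the number of $\eta$
containing $L$ is $n(L)$ if $t$ and $t'$ lie in the same component of $G-L$, and
is zero otherwise. Therefore
\begin{equation}\label{eq:gram}
 \langle Z_t,Z_{t'}\rangle
 =\frac1{4N}\sum_\eta\ \sum_{\substack{L\subset\eta\\ t,t'\in L}}
 \tau^{j(t,L)-j(t',L)} .
\end{equation}
Suppose the inner sum is not empty. Then $t$ and $t'$ have degree $3$ in $\eta$,
while all other degrees are $0$ or $2$. The edge at $t$ not used by $L$ thus
begins a path that can only end at $t'$. So the component of $t$ in $\eta$
consists of three paths from $t$ to $t'$, disjoint except at their ends, and
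there are exactly three loops $L$, each omitting one path. The inner sum is
$\sum\tau^{j-j'}$ over the three paths, where $j$ and $j'$ are the numbers of
the first and last edges of the path.

If $t,t'\in V$, paths that leave $t$ in counterclockwise order reach $t'$ in
clockwise order. So $j+j'$ is the same for all three modulo $3$, and the inner
sum is a multiple of $\sum_j\tau^{2j}=0$. Hence the vectors $Z_v$, $v\in V$, are
pairwise orthogonal.

If $t=v\in V$ and $t'=\infty$, deleting the three edges at $\infty$ identifies
the sets $\eta$ that contribute to \eqref{eq:gram} with the tripods in $W(v)$.
Now $j'-j=s(\eta)$ for all three paths, so
$\langle Z_v,Z_\infty\rangle=\frac34\,\overline{b(v)}$.

Since $\|Z_v\|\le1$, Bessel's inequality gives
\[
 \frac9{16}\sum_{v\in V}|b(v)|^2
 =\sum_{v\in V}|\langle Z_v,Z_\infty\rangle|^2\le\|Z_\infty\|^2\le1 .
\]
As $b$ vanishes outside $V$, the lemma follows.
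\end{proof}

\section{Theorem \ref{thm:main} for the Jordan case}\label{sec:jordan}

The usual discretization of a Jordan domain is a special case of Assumption
\ref{ass:car}. This classical fact involves no percolation, and we include the
verification for completeness.

\begin{assumption}\label{ass:jordan}
The domain $\Lim\Omega$ is Jordan, $\Omega^\delta$ has the largest area among
the hexagonal domains of mesh $\delta$ contained in it, and
$A^\delta,B^\delta,C^\delta,D^\delta$ are boundary mid-edges nearest to
$\Lim A,\Lim B,\Lim C,\Lim D$.
\end{assumption}

We use the following result \cite[Corollary 2.4]{Pom}. Let conformal maps of the
unit disc onto uniformly bounded domains $\Omega_n$ take a common value at $0$
and converge locally uniformly to a conformal map. Suppose the complements are
\emph{uniformly locally connected}: for each $\varepsilon>0$ there is
$\kappa>0$ such that, for all $n$, any two points of
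$\mathbb C\setminus\Omega_n$ at distance less than $\kappa$ lie in a continuum
in $\mathbb C\setminus\Omega_n$ of diameter less than $\varepsilon$. Then the
convergence is uniform on the closed disc.

\begin{proof}[Proof of Theorem \ref{thm:main} under Assumption \ref{ass:jordan}]
Consider the faces whose interiors lie in $\Lim\Omega$. Since $\Lim\Omega$ is
Jordan, each connected cluster of them forms a hexagonal domain inside
$\Lim\Omega$. Any compact subset of $\Lim\Omega$ lies in a connected one
carrying more than half of the area. For small $\delta$ the latter is contained
in a single cluster, which must be $\Omega^\delta$. This gives the first
condition of Assumption \ref{ass:car}, and also
$A^\delta\to\Lim A,\dots,D^\delta\to\Lim D$.

Every face adjacent to $\Omega^\delta$ from outside meets $\partial\Lim\Omega$.
So each point of $\partial\Omega^\delta$ is joined to $\partial\Lim\Omega$,
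outside $\Omega^\delta$, by a segment of length at most $2\delta$. Nearby points
of a Jordan curve are joined by an arc of small diameter. Hence the complements
of $\Omega^\delta$ are uniformly locally connected along any sequence
$\delta\to0$.

Let $\psi_\delta$ and $\psi$ map the unit disc conformally onto $\Omega^\delta$
and $\Lim\Omega$, with a common value and positive derivatives at $0$. By
Carath\'eodory's kernel theorem $\psi_\delta\to\psi$ locally uniformly, and so
uniformly on the closed disc. There $\psi$ is a homeomorphism, whence
$\psi_\delta^{-1}(A^\delta)\to\psi^{-1}(\Lim A)$, and likewise for the other
three points. Thus $\varphi_\delta\circ\psi_\delta$ differs from
$\varphi\circ\psi$ by an automorphism of the disc tending to the identity. This
gives the two remaining conditions of Assumption \ref{ass:car}.
\end{proof}

\end{document}
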